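\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\kk}{{\boldsymbol k}}
\newcommand{\qq}{{\boldsymbol q}}
\newcommand{\pp}{{\boldsymbol p}}
\newcommand{\el}{{\boldsymbol \ell}}
\newcommand{\gam}{{\boldsymbol \gamma}}
\newcommand{\UU}{{\boldsymbol U}}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\as}{\alpha_s}
\newcommand{\dif}{{\rm d}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\eq}[1]{eq.~(\ref{#1})}

\title{Heavy Quark Impact Factor at Non-zero Momentum Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the next-to-leading BFKL impact factor of a heavy quark at
arbitrary momentum transfer $t$, with exact mass dependence, for colour
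singlet and octet exchange, with and without helicity flip. Closed expressions
were previously available for $t=0$ or for a massless quark. Apart from the
on-shell form factor and simple logarithms, the result is given by one
function. We express it through elliptic dilogarithms, and show that ordinary
polylogarithms do not suffice. For $t\neq0$ the only infrared pole of the
singlet impact factor is that of the form factor. At $t=0$ we recover the
result of Ciafaloni and Rodrigo, and determine the energy scale which makes
it finite.
\end{abstract}

\section{Introduction}

The BFKL kernel is known at next-to-leading (NL) level both in the forward
direction~\cite{kernel} and at non-zero momentum transfer~\cite{kernelt}.
Elastic and diffractive amplitudes at this accuracy also need the non-forward
impact factors of the colliding particles.

For quarks, these have been evaluated in two limits. At $t=0$, Ciafaloni and
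Rodrigo (CR)~\cite{CR} extended the massless result of~\cite{CC} to a quark of
mass $m$, in the form of two series which Chachamis, Deak and
Rodrigo~\cite{CDR} later summed into dilogarithms. At $t\neq0$, Fadin, Fiore,
Kotsky and Papa (FFKP)~\cite{FFKP} gave an integral representation for any
mass, and performed the integrations for $m=0$. Their massless result provides
the virtual part of the Mueller--Tang jet vertex~\cite{HMMS}. Related
light-front overlaps occur in the colour charge correlators of~\cite{DP},
where the quark mass serves as a regulator. To our knowledge, the impact
factor has not been evaluated with both $m$ and $t$ different from zero.
This is also the only case in which the pomeron can flip the quark helicity.

Here we carry out this evaluation. The singlet and octet impact factors are
given in eqs.~(\ref{singlet}) and~(\ref{octet}), in terms of a function $U$
whose closed form is in eqs.~(\ref{Uplus}), (\ref{Uminus}), (\ref{I0}) and
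(\ref{I1}). Our input consists of the definition of~\cite{FF} and of the
Reggeon vertices collected in~\cite{FFKP}, which are restated in the
appendices.

Two facts make the calculation possible. First, all real and virtual mass
effects are integrals of a single wave function overlap
(Sec.~\ref{sec:reduction}). Its singular behaviour for soft gluons can be
isolated once and for all, so that the remaining integrals are done in four
dimensions. Secondly, the gluon momentum fraction is a coordinate on a curve
of genus one, on which the cusp angle of the overlap is a sum of logarithms
(Sec.~\ref{sec:elliptic}). The curve degenerates at $t=0$, and this is why the
forward result is dilogarithmic. In general the elliptic functions cannot be
avoided: the coefficient $3\pi^2/8$ of the term linear in $k/m$, found by CR,
turns into a complete elliptic integral (Sec.~\ref{sec:nopolylog}).

The forward and massless results are recovered in Sec.~\ref{sec:limits}. There
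we also fix the finite mass rescaling which CR showed to remove their last
pole, but did not determine. Open points are discussed in
Sec.~\ref{sec:conclusions}.

\section{k-Factorization at non-zero momentum transfer}
\label{sec:factorization}

Consider the elastic scattering of a quark of pole mass $m$ off a target of
momentum $p_B$, for $s\to\infty$ at fixed $t$. The $s$-channel discontinuity
of the amplitude is the convolution of two impact factors with the Green's
function of two Reggeized gluons, the energy being measured in units of a
scale $s_0$~\cite{FF}. We call $\kk$ and $\kk'$ the transverse momenta which
the Reggeons deliver to the quark, and set
\begin{equation*}
\qq=\kk+\kk'~,\qquad t=-q^2~,\qquad k=|\kk|\ne0~,\quad k'=|\kk'|\ne0~,\quad
q=|\qq|~.
\end{equation*}
The momenta $q_1$, $q_1'$, $q$ of~\cite{FFKP} are our $-\kk$, $\kk'$, $-\qq$.
As in~\cite{CR}, closed quark loops contain $n_f$ massless flavours. We work
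in $4+2\e$ dimensions, with small $\e>0$, and use
\begin{equation}
a=\frac{\as}{4\pi}=\frac{g^2\Gamma(1-\e)\mu^{2\e}}{(4\pi)^{2+\e}}~,\qquad
\dif[\el]=\frac{\dif^{2+2\e}\el}{\pi^{1+\e}\,\Gamma(1-\e)\,\mu^{2\e}}~.
\end{equation}
The gluon trajectory is then $\omega(p)=-aN_c\,p^2J_0(p)$, where
\begin{equation}
p^2J_0(p)=\int\frac{p^2\,\dif[\el]}{\el^2(\el+\pp)^2}
=\frac{2}{\e}\,\frac{\Gamma^2(1+\e)}{\Gamma(1+2\e)}
\left(\frac{p^2}{\mu^2}\right)^{\e}~.
\label{J0}
\end{equation}

The Born impact factor $\Phi^{(0)}$ is $g^2\,t^{c'}t^c$, projected on the
$t$-channel colour state. We treat the two channels together by setting
\begin{equation*}
\kappa=1\ \ \mbox{(singlet)}~,\qquad \kappa=0\ \ \mbox{(octet)}~,\qquad
C_\kappa=C_F-(1-\kappa)\frac{N_c}{2}~.
\end{equation*}
There are two spin structures. The helicity conserving one,
$\bar u'\,p_B\!\cdot\!\gamma\,u/s$, is written as $1$. The other one,
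\begin{equation}
\sigma(\pp)=\bar u'\,(\gam\cdot\pp)\,(p_B\!\cdot\!\gamma)\,u/s~,
\end{equation}
with $\gam$ the transverse Dirac matrices, flips the light-cone helicity.

Writing $\Phi=\Phi^{(0)}(1+\delta)$, the definition of the NL impact factor
(Ref.~\cite{FF}, and eq.~(2.7) of~\cite{FFKP}) reads
\begin{equation}
\delta=\sum_{\pp=\kk,\kk'}\Big[V(\pp)+\frac{\omega(p)}{2}\log\frac{s_0}{p^2}\Big]
+\delta_{\rm real}
-(1+\kappa)\frac{aN_c}{2}\int\dif[\el]\,\cR(\el)
\log\frac{s_\Lambda^2}{s_0\,\el^2}~.
\label{def}
\end{equation}
Here $V$ is the one-loop correction to the quark--Reggeon vertex. The term
$\delta_{\rm real}$ comes from intermediate states with an extra gluon, of
transverse momentum $\el$ and momentum fraction $z>\el^2/s_\Lambda$. The last
term subtracts what is already in the Green's function, through the leading
emission kernel
\begin{equation}
\cR(\el)=\frac{k^2}{\el^2(\el-\kk)^2}+\frac{k'^2}{\el^2(\el+\kk')^2}
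-\frac{q^2}{(\el-\kk)^2(\el+\kk')^2}~.
\label{R}
\end{equation}
The limit $s_\Lambda\to\infty$ is understood.

\section{Reduction to a single function}
\label{sec:reduction}

The building block of \eq{def} is the overlap of two quark--gluon wave
functions whose relative momenta differ by $\pp$, subtracted from its value at
$\pp=0$:
\begin{align}
w(z,\pp)={}&\left[2(1-z)+(1+\e)z^2\right]p^2J(z,p)
+4(1-z)z^2m^2\left[J(z,p)-J(z,0)\right]\nonumber\\
&-2mz^2\left[1-(1+\e)z\right]J(z,p)\,\sigma(\pp)~,
\label{w}
\end{align}
where
\begin{equation}
J(z,p)=\int\frac{\dif[\el]}{[\el^2+z^2m^2]\,[(\el+\pp)^2+z^2m^2]}
=\int_0^1\frac{\mu^{-2\e}\,\dif x}{[z^2m^2+x(1-x)p^2]^{1-\e}}~.
\label{J}
\end{equation}
Appendices~\ref{app:real} and~\ref{app:virtual} express the real and virtual
terms through $w$. In their sum the cutoff $s_\Lambda$ drops out, and so do
the massive overlaps with arguments $-z\pp$ and $(1-z)\pp$, for
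$\pp=\kk,\kk'$. What is left is, for any $\e$,
\begin{align}
\delta={}&a\,C_\kappa f(\qq)
+\sum_{p=k,k'}\frac{\omega(p)}{2}
\Big[b_\e-(1-\kappa)\xi_\e-\kappa\log\frac{s_0}{p^2}\Big]\nonumber\\
&+\frac{aN_c}{2}\Big\{\kappa\left[W(\kk,\qq)+W(\kk',\qq)\right]
-(1+\kappa)\left[W(\qq,\qq)+Y\right]\Big\}~.
\label{exact}
\end{align}
This is a rearrangement of the FFKP representation. The mass enters only
through
\begin{equation}
f(\qq)=-\int_0^1\frac{\dif z}{z}\,w(z,-z\qq)~,\qquad
W(\kk,\qq)=\int_0^1\frac{\dif z}{z}\left[w(z,\kk-z\qq)-2k^2J_0(k)\right]~.
\label{fW}
\end{equation}
The other ingredients are
\begin{align}
\xi_\e&=\psi(1)-\psi(1-\e)+\psi(\e)-\psi(2\e)=-\frac{1}{2\e}+{\cal O}(\e^2)~,\\
b_\e&=\psi(1)-\psi(1-\e)+\frac{11+7\e-2(1+\e)n_f/N_c}{2(1+2\e)(3+2\e)}
=b_0-\e\,\cK+{\cal O}(\e^2)~,\\
Y&=\int\dif[\el]\,\frac{q^2\log(s_0/\el^2)}{(\el-\kk)^2(\el+\kk')^2}\nonumber\\
&=2\Big(\frac1\e+\log\frac{q^2}{\mu^2}\Big)\log\frac{s_0}{kk'}
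-\frac12\log^2\frac{k^2}{k'^2}+{\cal O}(\e)~,
\label{Y}
\end{align}
with
\begin{equation*}
b_0=\frac{11}{6}-\frac{n_f}{3N_c}~,\qquad
\cK=\frac{67}{18}-\frac{\pi^2}{6}-\frac{5n_f}{9N_c}~.
\end{equation*}
The expansion~(\ref{Y}) holds for $q\ne0$ and is derived in
Appendix~\ref{app:real}. Equation~(\ref{exact}) is also valid at $\qq=0$,
where the terms $f$, $W(\qq,\qq)$ and $Y$ are absent.

The function $f$ is the familiar one-loop on-shell form factor (see
Appendix~\ref{app:virtual}). With $\sinh(\theta_q/2)=q/2m$, and up to
${\cal O}(\e)$,
\begin{align}
f(\qq)={}&-2(\theta_q\coth\theta_q-1)\Big(\frac1\e+\log\frac{m^2}{\mu^2}-2\Big)
-\theta_q\tanh\frac{\theta_q}{2}
-\frac{\theta_q}{\sinh\theta_q}\,\frac{\sigma(\qq)}{m}\nonumber\\
&-\coth\theta_q\Big[\theta_q^2+4\theta_q\log(1+e^{-\theta_q})
-4\Li(-e^{-\theta_q})-\frac{\pi^2}{3}\Big]~.
\label{f}
\end{align}
Its appearance is expected from the electron impact factor of QED~\cite{KLS}.

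The poles of $W$ come from $z\to0$. To isolate them, put $u=x(1-x)$ in \eq{J}:
\begin{equation*}
p^2J(z,p)=2\mu^{-2\e}\int_0^{1/4}\frac{\dif u}{\sqrt{1-4u}}\,
\frac{p^2}{(z^2m^2+up^2)^{1-\e}}~.
\end{equation*}
If the square root is replaced by $1$, the integral is elementary. The
remainder has an extra factor ${\cal O}(u)$, and differs from its massless
value by ${\cal O}(z^2\log z)$. Hence, for $p\neq0$,
\begin{equation*}
p^2J(z,p)=p^2J_0(p)-\frac{2}{\e}\Big(\frac{z^2m^2}{\mu^2}\Big)^{\e}
+{\cal O}(z^2\log z)~,
\end{equation*}
and, from \eq{w},
\begin{equation}
w(z,\kk-z\qq)=2k^2J_0(k)-\frac{4(1+\e)}{\e}\Big(\frac{z^2m^2}{\mu^2}\Big)^{\e}
+{\cal O}(z\log z)~.
\label{soft}
\end{equation}
Both estimates are uniform as $\e\to0$. We can therefore integrate the
$z^{2\e}$ term exactly and let $\e\to0$ under the integral in the rest:
\begin{align}
W(\kk,\qq)&=-\frac{2(1+\e)}{\e^2}\Big(\frac{m^2}{\mu^2}\Big)^{\e}
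+U(\kk,\qq)+{\cal O}(\e)~,\label{WU}\\
U(\kk,\qq)&=\int_0^1\frac{\dif z}{z}
\Big[w(z,\kk-z\qq)\big|_{\e=0}-4\log\frac{k^2}{z^2m^2}+4\Big]~.
\label{U}
\end{align}
The pole term in \eq{WU} does not depend on the momenta. For $t\neq0$ it
therefore cancels in the singlet combination
$W(\kk,\qq)+W(\kk',\qq)-2W(\qq,\qq)$. It remains to compute $U$.

\section{Elliptic curve and mass dependence}

In four dimensions $J=\theta/(z^2m^2\sinh\theta)$, where
$\sinh(\theta/2)=|\kk-z\qq|/(2zm)$. We separate the spin structures by writing
\begin{equation}
U(\kk,\qq)=4\,U_+(\kk,\qq)-\frac{2}{m}\,\sigma\big(\UU_-(\kk,\qq)\big)~,
\label{split}
\end{equation}
so that
\begin{align}
U_+&=\int_0^1\frac{\dif z}{z}\Big[(1-z)(\theta\coth\theta-1)
+\frac{z^2}{2}\,\theta\tanh\frac{\theta}{2}
-\log\frac{k^2}{z^2m^2}+1\Big]~,\label{Uplusz}\\
\UU_-&=\int_0^1\frac{\dif z}{z}\,(1-z)\,(\kk-z\qq)\,
\frac{\theta}{\sinh\theta}~.\label{Uminusz}
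\end{align}
The first term of \eq{Uplusz} contains the one-loop cusp function~\cite{KR},
at an angle which varies with $z$.

\subsection{Elliptic integrals}
\label{sec:elliptic}

Introduce the dimensionless variables
\begin{equation}
r=\frac{k}{2m}~,\qquad h=\frac{|\kk\times\qq|}{2mk}~,\qquad
v_0=-\frac{\kk\cdot\qq}{2mk}~,\qquad v_1=v_0+r~,
\end{equation}
and substitute $z=r/(v-v_0)$, with $v\ge v_1$. Then
$\sinh^2(\theta/2)=R\equiv v^2+h^2$, and $y=\frac12\sinh\theta$ satisfies
\begin{equation}
y^2=(v^2+h^2)(v^2+h^2+1)~.
\label{curve}
\end{equation}
For $h>0$ this curve has genus one. Subscripts $0$ and $1$ will denote values
at $v_0$ and $v_1$; in particular $R_0=q^2/4m^2$ and $R_1=(\qq-\kk)^2/4m^2$.
We have
\begin{equation}
\coth\theta=\frac{1+2R}{2y}~,\qquad \tanh\frac\theta2=\frac Ry~,\qquad
\dif\theta=\frac{2v\,\dif v}{y}~.
\label{dtheta}
\end{equation}
Expanding $R=(v-v_0)^2+2v_0(v-v_0)+R_0$, we are led to the integrals
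\begin{equation}
I_n=\int_{v_1}^\infty\frac{\dif v}{y}\,\frac{\theta}{(v-v_0)^n}~,\qquad
I_2=\frac{\partial I_1}{\partial v_0}~,\qquad
I_3=\frac12\frac{\partial^2I_1}{\partial v_0^2}~,
\label{In}
\end{equation}
where the derivatives are taken at fixed $v_1$ and $h$. The only other term
containing $\theta$ is $v\theta/y=\frac14\,\dif\theta^2/\dif v$. Its upper
limit cancels that of the subtraction in \eq{Uplusz}, because
$\theta=\log4v^2+{\cal O}(v^{-2})$. We obtain
\begin{align}
U_+={}&1+\frac14\Big[\log^2\frac{k^2}{m^2}-\theta_1^2\Big]+(v_0-r)\,I_0
+\Big(R_0+\frac12-2rv_0+\frac{r^2}{2}\Big)I_1\nonumber\\
&-r\Big(R_0+\frac12-rv_0\Big)I_2+\frac{r^2R_0}{2}\,I_3~,
\label{Uplus}\\
\UU_-={}&\frac{\kk}{2}\,(I_1-rI_2)-\frac{\qq}{2}\,(rI_2-r^2I_3)~.
\label{Uminus}
\end{align}
Both spin structures are thus generated by $I_0$ and $I_1$.

Let $h>0$ and $\lambda=\sqrt{1+h^2}$. We denote by $K$ and $K'$ the complete
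elliptic integrals of the first kind with moduli $1/\lambda$ and $h/\lambda$,
and set
\begin{equation}
\beta=\frac{\pi K'}{K}~,\qquad \rho=e^{-2\beta}~,\qquad
\nu=\frac{K}{\pi\lambda}~.
\end{equation}
Jacobi functions of argument $K\vf/\pi$ and modulus $1/\lambda$ parametrize
the curve:
\begin{equation}
v=\lambda\,\frac{\rm cn}{\rm sn}~,\qquad
y=\lambda^2\,\frac{\rm dn}{{\rm sn}^2}~,\qquad
\frac{\dif v}{y}=-\nu\,\dif\vf~.
\end{equation}
The periods in $\vf$ are $2\pi$ and $4i\beta$, and the real $v$ axis
corresponds to $0<\vf<2\pi$. The points $v_0$ and $v_1$ are mapped to
\begin{equation}
\vf_i=\frac{\pi}{K}\,F\Big({\rm arccot}\,\frac{v_i}{\lambda},\frac1\lambda\Big)~,
\qquad 0<\vf_1<\vf_0<2\pi~,
\end{equation}
where $F$ is the incomplete integral of the first kind, and arccot takes
values in $(0,\pi)$.

We first need $\theta$ as a function of $\vf$. By \eq{dtheta} and the Fourier
series of ${\rm cn}/{\rm sn}$ (\S22.11 of~\cite{DLMF}),
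\begin{equation}
\frac{\dif\theta}{\dif\vf}=-\frac{2K}{\pi}\,\frac{\rm cn}{\rm sn}
=-\cot\frac\vf2+4\sum_{n\ge1}\frac{\rho^n}{1+\rho^n}\sin n\vf~.
\label{fourier}
\end{equation}
To fix the integration constant we use \eq{J} in the form
\begin{equation}
\frac{\theta}{2y}=\int_0^{\pi/2}\frac{\sin\alpha\,\dif\alpha}{1+R\sin^2\alpha}~,
\label{alpha}
\end{equation}
which gives
\begin{equation*}
\int_{-\infty}^{\infty}\frac{\theta\,\dif v}{y}
=2\pi\int_0^{\pi/2}\frac{\dif\alpha}{\sqrt{1+h^2\sin^2\alpha}}
=\frac{2\pi K'}{\lambda}~.
\end{equation*}
The average of $\theta$ over $\vf$ is therefore $\beta$. Integrating
\eq{fourier} and expanding its denominators, we find
\begin{equation}
\theta=\beta-\sum_{j\in\mathbb Z}(-1)^j\,\cL(\rho^{|j|})~,\qquad
\cL(\zeta)\equiv\log\left|1-\zeta e^{i\vf}\right|^2~.
\label{theta}
\end{equation}
One more integration yields
\begin{equation}
I_0=\nu\Big[\beta\vf_1
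+2\sum_{j\in\mathbb Z}(-1)^j\,{\rm Im}\,\Li\big(\rho^{|j|}e^{i\vf_1}\big)\Big]~.
\label{I0}
\end{equation}

For $I_1$ we use Jacobi theta functions of nome $\rho$, and the identity
\begin{equation}
\frac{\nu\,y_0}{v-v_0}=\Lambda'(\vf)-\Lambda'(0)~,\qquad
\Lambda(\vf)=\log\frac{\vartheta_4\big((\vf_0+\vf)/2\big)}
{\vartheta_1\big((\vf_0-\vf)/2\big)}~.
\label{Lambda}
\end{equation}
Indeed, both sides have periods $2\pi$ and $4i\beta$. Their only poles are
simple ones at $\vf_0$ and $2i\beta-\vf_0$, with residues $-1$ and $+1$, and
both vanish at $\vf=0$. The product formulas for $\vartheta_1$ and
$\vartheta_4$ give
\begin{equation*}
\Lambda=-\frac12\sum_{l\in\mathbb Z}(-1)^l\,\cL(\zeta_l)+{\rm const}~,\qquad
\zeta_l=\rho^{|l|}\exp\left[-i(-1)^l\vf_0\right]~.
\end{equation*}
Together with \eq{theta}, this implies
\begin{equation}
y_0\,I_1=\beta\left[\Lambda(\vf_1)-\Lambda(0)\right]-\Lambda'(0)\,\frac{I_0}{\nu}
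+\frac12\sum_{j,l\in\mathbb Z}(-1)^{j+l}\,\cD\big(\rho^{|j|},\zeta_l\big)~,
\label{I1}
\end{equation}
where, for $0<c\le1$ and with $x=e^{i\vf}$,
\begin{align}
\cD(c,\zeta)&\equiv\int_0^{\vf_1}\cL(c)\,\dif\cL(\zeta)\nonumber\\
&=2\,{\rm Re}\Big[S(\zeta x,cx)-S(c\zeta,c/x)
+\log(1-c\zeta)\big(\log(1-\zeta x)-i\vf\big)\Big]_{\vf=0}^{\vf=\vf_1}~.
\label{D}
\end{align}
All logarithms are on the principal branch, and
\begin{equation*}
S(x_1,x_2)=\sum_{n,d\ge1}\frac{x_1^n\,x_2^d}{d\,(n+d)}
=\int_0^1\log(1-x_2u)\,\dif\log(1-x_1u)
\end{equation*}
is an ordinary polylogarithm of weight two.

To prove \eq{D}, expand
$[\log(1-cx)+\log(1-c/x)]\,\dif\log(1-\zeta x)$ in $c$ and $\zeta$. The first
logarithm gives the first $S$. In the second one, the negative, positive and
zero powers of $x$ multiplying $\dif x/x$ give the other three terms, in this
order. The cases $c=1$ and $|\zeta|=1$ follow by continuity, since
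$\zeta_0x\neq1$ on the integration path.

On that path the derivative of $\cL(\zeta_l)$ is ${\cal O}(\rho^{|l|})$, and
the integral of $|\cL(\rho^{|j|})|$ is ${\cal O}(\rho^{|j|})$. The terms of
\eq{I1} are therefore ${\cal O}(\rho^{|j|+|l|})$. The same holds for their
$\vf_0$-derivatives, so that $I_2$ and $I_3$ are obtained term by term, with
$\partial/\partial v_0=-(\nu y_0)^{-1}\partial/\partial\vf_0$. Convergence is
fast: $\rho\le e^{-2\pi}$ for $h\ge1$, and $\rho$ approaches $1$ only as
$\exp[-\pi^2/\log(4/h)]$ for $h\to0$.

Equations~(\ref{I0}) and~(\ref{I1}) are elliptic dilogarithms, that is,
twofold iterated integrals on the torus of the kind studied in~\cite{eMPL}.
Writing such functions as averages of dilogarithms over powers of the nome
goes back to Bloch; see~\cite{BV} for its use in Feynman integrals.

\subsection{Collinear momenta}

At $h=0$ the curve degenerates. With $v=\sinh\eta$ we have
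$\theta\,\dif v/y=2\eta\,\dif\eta/\sinh\eta$, and
\begin{equation*}
\frac{\cosh\eta_0}{\sinh\eta-\sinh\eta_0}
=\frac{1}{e^{\eta-\eta_0}-1}+\frac{1}{e^{\eta+\eta_0}+1}~.
\end{equation*}
It follows that
\begin{equation}
I_0=2B(\eta_1)~,\qquad
I_1=\frac{2}{v_0}\Big[\frac{A(\eta_0,\eta_1)}{\cosh\eta_0}-B(\eta_1)\Big]~,
\end{equation}
where
\begin{equation}
A(\eta_0,\eta_1)=\eta_1\log\frac{1+e^{-\eta_0-\eta_1}}{1-e^{\eta_0-\eta_1}}
+\Li(e^{\eta_0-\eta_1})-\Li(-e^{-\eta_0-\eta_1})~,
\end{equation}
and $B(\eta)=A(0,\eta)$, $B(-\eta)=\pi^2/2-B(\eta)$ for $\eta\ge0$. We need
two special cases. In both we set $r=\sinh\eta$ and $L=\log2r$.

The first one is $\kk=\qq$, for which $v_1=0$ and $v_0=-r$. Let
\begin{equation*}
Q_j=\int_0^\infty\frac{2x\,\dif x}{(\sinh x+r)^j}~,\qquad\mbox{so that}\qquad
r^nI_n=I_0-\sum_{j=1}^nr^{j-1}Q_j~.
\end{equation*}
Then $I_0$ drops out of eqs.~(\ref{Uplus}) and~(\ref{Uminus}), which become
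\begin{equation*}
U_+=1+L^2-2rQ_1+\frac{1+3r^2}{2}\,Q_2-\frac{r^3}{2}\,Q_3~,\qquad
\UU_-=\frac{\qq}{2}\,(Q_2-rQ_3)~.
\end{equation*}
Here $Q_1=2A_q/\cosh\eta$, with $A_q=\Li(e^{-\eta})-\Li(-e^{\eta})$. The other
two follow from $jQ_{j+1}=-\dif Q_j/\dif r$ and $\dif A_q/\dif\eta=L$. In
terms of $T=q/\sqrt{q^2+4m^2}$ and $L=\log(q/m)$,
\begin{align}
U_+(\qq,\qq)&=1-\frac{T^2}{2}+L^2-\Big(1+2T^2-\frac32T^4\Big)L
-\frac T2\left(6-5T^2+3T^4\right)A_q~,\label{Uqq}\\
\UU_-(\qq,\qq)&=\frac{\qq}{2}\,(1-T^2)
\left[3T(1-T^2)A_q-(2-3T^2)L-1\right]~.\label{Uqqm}
\end{align}

The second one is $\qq=0$, for which $v_0=0$. Integration by parts gives
$I_1=2(\eta\coth\eta-L)$ and $I_2=(\eta\coth\eta+1)/r-B(\eta)$. Thus, with
$L=\log(k/m)$,
\begin{equation}
U_+(\kk,0)=\frac12+L^2-\eta^2-(1+r^2)L+\Big(\frac12+r^2\Big)\eta\coth\eta
-\frac32\,rB(\eta)~.
\label{Uforward}
\end{equation}

\subsection{Impact factors}
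\label{sec:impact}

We now insert eqs.~(\ref{Y}) and~(\ref{WU}) in \eq{exact}, for $t\neq0$. The
terms in $b_0$ renormalize the Born factor: they replace $\as$ by
$[\as(k^2)\as(k'^2)]^{1/2}$, in the $\overline{\rm MS}$ scheme. We denote the
result by $\hat\Phi^{(0)}$.

In the singlet channel the poles of the three functions $W$ cancel each other,
and that of $Y$ cancels against the terms $\omega(p)\log(s_0/p^2)$. The NL
impact factor is
\begin{equation}
\boxed{\;
\Phi_{\rm singlet}=\hat\Phi^{(0)}\bigg\{1+\frac{\as C_F}{4\pi}\,f(\qq)
+\frac{\as N_c}{4\pi}\Big[2\cK+\log\frac{k^2k'^2}{q^4}\,\log\frac{s_0}{kk'}
+\Sigma\Big]\bigg\}\;}
\label{singlet}
\end{equation}
with
\begin{equation}
\Sigma=\frac12\,U(\kk,\qq)+\frac12\,U(\kk',\qq)-U(\qq,\qq)~.
\label{Sigma}
\end{equation}
The spin structure of $U$ is given by \eq{split}. The first two terms of
$\Sigma$ are given by eqs.~(\ref{Uplus}), (\ref{Uminus}), (\ref{I0}) and
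(\ref{I1}), each on its own curve, and the last one by eqs.~(\ref{Uqq})
and~(\ref{Uqqm}).

The $N_c$ part of \eq{singlet} is finite for every $s_0$. The only pole is the
soft one of the form factor, which accompanies any deflection of a colour
charge. The helicity flip part is finite altogether. At small $t$ it is
dominated by $\UU_-(\qq,\qq)\simeq-\qq\log(q/m)$, so that
\begin{equation}
\Phi_{\rm singlet}\big|_{\rm flip}=\hat\Phi^{(0)}\,\frac{\as N_c}{4\pi}\,
\frac{\sigma(\qq)}{m}\Big[\log\frac{m^2}{q^2}+{\cal O}(1)\Big]~,\qquad q\to0~.
\end{equation}
This is logarithmically larger than the anomalous magnetic moment term in $f$,
and has the opposite sign.

In the octet channel the double pole of $W(\qq,\qq)$ cancels against the terms
in $\xi_\e$, leaving
\begin{align}
\Phi_{\rm octet}=\hat\Phi^{(0)}\bigg\{1&-\frac{\as}{8\pi N_c}\,f(\qq)
+\frac{\as N_c}{4\pi}\Big[2\cK+\frac{\pi^2}{6}
+\Big(\frac1\e+\log\frac{m^2}{\mu^2}\Big)\Big(1-\log\frac{s_0}{m^2}\Big)\nonumber\\
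&-\log\frac{q^2}{m^2}\,\log\frac{s_0}{kk'}
-\frac12\log\frac{k^2}{m^2}\,\log\frac{k'^2}{m^2}
-\frac12\,U(\qq,\qq)\Big]\bigg\}~.
\label{octet}
\end{align}
As \eq{exact} shows, its mass dependent part is a function of $\qq$ alone, in
agreement with the strong bootstrap condition~\cite{bootstrap}. Elliptic
functions occur only in the singlet.

\subsection{Forward and massless limits}
\label{sec:limits}

For $q\to0$, \eq{singlet} grows like $\log^2q$, because $q$ acts as an
infrared regulator. To compare with~\cite{CR} we therefore set $\qq=0$ in
\eq{exact}, with $\kappa=1$ and $s_0=k^2$. The flip terms cancel between $\kk$
and $\kk'=-\kk$, and
\begin{equation}
\delta=\omega(k)\Big[b_\e+\frac32-\frac\e2\Big]
+aN_c\int_0^1\frac{\dif z}{z}\,\big[w-w_0\big]_{\rm non\mbox{-}flip}(z,\kk)~,
\label{forward}
\end{equation}
where $w_0$ is $w$ at $m=0$. In units of the Born impact factor $h^{(0)}$, the
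first term is the massless correction of~\cite{CC}, up to ${\cal O}(\e)$. The
second one is exactly the integral $\Delta F_{\sf q}$ of~\cite{CR}.

The CR scheme has one more term, which changes the quark's factor in the
energy scale from $k$ to ${\rm Max}(k,M)$, with $M=m$. For any $M$, by
eqs.~(5.8) and~(5.13) of~\cite{CDR}, this term equals
$2aN_c[(M^2/\mu^2)^\e/\e^2-\pi^2/6+P(k^2/M^2)]$, where
\begin{equation*}
P(x)=\Li(1/x)\quad(x\ge1)~,\qquad P(x)=\Li(x)-\frac12\log^2x\quad(x\le1)~.
\end{equation*}
Adding it, using \eq{WU} and absorbing $b_0$ in the coupling, we get
\begin{equation}
\frac{h^{(1)}}{h^{(0)}}=\frac{\as N_c}{2\pi}\bigg[\cK-\frac{\pi^2}{6}
+2U_+(\kk,0)+P\Big(\frac{k^2}{M^2}\Big)
+\frac{M^{2\e}-(1+\e)\,m^{2\e}}{\e^2\,\mu^{2\e}}\bigg]~.
\label{CRresult}
\end{equation}
For $M=m$, with \eq{Uforward}, this is the sum of the singular and finite
parts (6.3) and (6.4) of~\cite{CDR}, whose variables are $R=r^2$ and
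$Z=e^{-\eta}$. The last term of \eq{CRresult} is free of poles if and only if
\begin{equation}
M=\sqrt e\;m~,
\end{equation}
in which case it tends to $1/2$. This is the mass rescaling anticipated
in~\cite{CR}. It reflects the constant in $\log(k^2/z^2m^2)-1$, \eq{U}, which
is familiar from the equivalent photon spectrum.

Consider next $m\to0$ at fixed, non-collinear momenta. The flip terms vanish,
and $w\simeq[4(1-z)+2z^2]\log(p^2/z^2m^2)-4(1-z)$. The mass drops out of
$\Sigma$. If $x$ is the ratio of $\kk$ to $\qq$, taken as complex numbers, and
$X=\log(k^2k'^2/q^4)$, then
\begin{equation*}
\Sigma\to\int_0^1\dif z\,\Big[\Big(\frac2z-2+z\Big)
\log\frac{|x-z|^2\,|1-x-z|^2}{(1-z)^4}-\frac{2X}{z}\Big]~.
\end{equation*}
The $1/z$ terms give $4\pi^2/3-4\,{\rm Re}[\Li(1/x)+\Li(1/(1-x))]$, which
Landen's identity reduces to logarithms. The others give
$-5-3\int_0^1\dif z\log|x-z|^2$. Calling $\chi\in(0,\pi)$ the angle between
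$\kk$ and $-\kk'$, we obtain
\begin{equation}
\Sigma\to1+\frac{4\pi^2}{3}+\frac12\log^2\frac{k^2}{k'^2}-2\chi^2
-\frac{6kk'}{q^2}\,\chi\sin\chi-\frac32X
-\frac{3(k^2-k'^2)}{2q^2}\log\frac{k^2}{k'^2}~.
\end{equation}
With this value, \eq{singlet} reproduces the $N_c$ and $n_f$ terms of the
massless FFKP result, as they appear in the quantity $Q_1$ in eq.~(14)
of~\cite{HMMS}.\footnote{The angles $\phi_i$ of~\cite{HMMS} have to be read as
$\chi$. The definition printed there gives the supplementary angle, with which
the term $\phi_i\sin\phi_i$ would grow like $1/q$ for $q\to0$.}

\subsection{Why polylogarithms are not enough}
\label{sec:nopolylog}

Both limits are polylogarithmic, so one may wonder whether the elliptic
functions cancel in \eq{singlet}. We show that they do not, even on the slice
$\kk\perp\qq$, where $v_0=0$ and $h=q/2m$.

On this slice $z=r/v$ and $v\ge r$, while $\theta$ is an even analytic
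function of $v$ which does not depend on $r$. In the small $r$ expansion of
\eq{Uplusz}, the terms even in $z$ give even powers of $r$, times logarithms.
The term $-z(\theta\coth\theta-1)$ gives even powers too, and a single odd
one, $-r\,C(h)$, with
\begin{equation*}
C(h)=\int_0^\infty\frac{\dif v}{v^2}
\left[\theta\coth\theta-\theta_q\coth\theta_q\right]~.
\end{equation*}
By \eq{alpha} the $v$ integration is elementary, and
\begin{equation}
C(h)=\frac\pi2\int_0^{\pi/2}\frac{(2-\sin^2\alpha)\,\dif\alpha}
{(1+h^2\sin^2\alpha)^{3/2}}
=\frac{\pi}{2}\,\frac{(1+2h^2)E'-K'}{h^2\sqrt{1+h^2}}~,
\label{C}
\end{equation}
where $E'$ is the complete integral of the second kind with modulus
$h/\lambda$.

The rest of the helicity conserving part of \eq{singlet} has no term linear in
$k$. Indeed $k'^2=q^2+k^2$, and $U_+(\qq-\kk,\qq)$ is a smooth even function
of $k$. The linear term of $\Phi_{\rm singlet}/\hat\Phi^{(0)}$ is therefore
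\begin{equation}
-\frac{\as N_c}{4\pi}\,C\Big(\frac{q}{2m}\Big)\,\frac km~.
\label{linear}
\end{equation}
Note that $C(0)=3\pi^2/8$. At $t=0$ the function $U(\kk',0)$ contributes the
same amount as $U(\kk,0)$, and we recover the term
$-(\as N_c/2\pi)(3\pi^2/8)\,k/m$ of~\cite{CR}.

Recall that a function is Liouvillian if it is built from rational functions
by finitely many algebraic operations, exponentiations and integrations. A
multiple polylogarithm whose arguments are algebraic in $r$ and $h$ has, for
generic $h$, an expansion in (possibly fractional) powers of $r$ and in powers
of $\log r$. Its coefficients are Liouvillian in $h$. This follows by
induction on the weight, since the $h$-derivative of a polylogarithm is a
combination of polylogarithms of lower weight with algebraic coefficients.

Suppose now that the correction in \eq{singlet} were a polynomial in such
functions, with algebraic coefficients. By \eq{linear}, $C$ would be
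Liouvillian. Put $H=h^2$ and
\begin{equation*}
{\cal F}(H)=\int_0^{\pi/2}\frac{\dif\alpha}{\sqrt{1+H\sin^2\alpha}}
=\frac\pi2\;{}_2F_1\Big(\frac12,\frac12;1;-H\Big)~.
\end{equation*}
Equation~(\ref{C}) states that $C=\pi[{\cal F}+(1+2H)\,\dif{\cal F}/\dif H]$,
or
\begin{equation*}
\frac{\dif}{\dif H}\Big[\sqrt{1+2H}\;{\cal F}\Big]=\frac{C}{\pi\sqrt{1+2H}}~,
\end{equation*}
so that ${\cal F}$ would be Liouvillian too. But its hypergeometric equation
has exponent differences $(0,0,0)$, and by Kimura's
classification~\cite{Kimura} it has no non-zero Liouvillian solution. Hence
the singlet impact factor at $m\neq0$, $t\neq0$ cannot be written in terms of
multiple polylogarithms with algebraic arguments and coefficients.

\section{Conclusions}
\label{sec:conclusions}

We have reduced the NL impact factor of a heavy quark to the overlap~(\ref{w}),
and performed the remaining integrations for arbitrary mass and momentum
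transfer. The results are eqs.~(\ref{singlet}) and~(\ref{octet}). The forward
impact factor of~\cite{CR,CDR} is the special case~(\ref{Uforward}) of the
same function $U$.

Three features appear away from the forward direction: (i) the non-abelian
part of the singlet impact factor is infrared finite with no mass dependent
choice of the energy scale; (ii) the pomeron has a finite helicity flip
coupling to the quark, which behaves as $(q/m)\log(m^2/q^2)$ at small $t$;
(iii) the mass dependence is elliptic, and not reducible to polylogarithms.

Since the probe is coloured, the impact factor is not an observable by itself.
It is the virtual ingredient of heavy flavour production next to a rapidity
gap. A cross section also requires gluon emission in the quark--pomeron
collision, which should cancel the pole of $f$ and which we have not computed.
Nor have we extended the factorization scheme of~\cite{CC,CR} to $t\neq0$, in
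such a way that the limit $t\to0$ can be taken directly in four dimensions.

\appendix

\section{Real contribution}
\label{app:real}

The vertex for producing a quark and a gluon of colour $b$ in a quark--Reggeon
collision is given in eqs.~(4.6)--(4.9) of~\cite{FFKP}. In our notation it is
proportional to
\begin{equation*}
t^ct^b\,\Psi^i(\el_1)-[t^c,t^b]\,\Psi^i(\el_2)-t^bt^c\,\Psi^i(\el_3)~,\qquad
\Psi^i(\el)=\frac{2\ell^i+z\gamma^i\,\gam\cdot\el+mz^2\gamma^i}{\el^2+z^2m^2}~,
\end{equation*}
where $i$ is the gluon polarization and
$(\el_1,\el_2,\el_3)=(\el,\,\el-\kk,\,\el-z\kk)$. In the conjugate vertex,
eqs.~(4.11)--(4.13) of~\cite{FFKP}, the momenta are
$(\el_1',\el_2',\el_3')=(\el-z\qq,\,\el+\kk'-z\qq,\,\el-z\kk)$. Including the
phase space,
\begin{equation}
\delta_{\rm real}=a\int\dif[\el]\int_{\el^2/s_\Lambda}^1\frac{\dif z}{z}\,
{\cal I}(z,\el)~,\qquad
{\cal I}=\sum_{j,l=1}^3c_{jl}\,\Psi^{i\dagger}(\el_j')\,\Psi^i(\el_l)~.
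\end{equation}
The colour factors follow from $t^bt^ct^b=C_0\,t^c$ and from
$t^bt^{c'}t^ct^b=C_\kappa\,t^{c'}t^c$, which holds after the colour projection.
They are, together with the momentum differences $\pp_{jl}=\el_j'-\el_l$,
\begin{equation*}
c=\begin{pmatrix}
C_\kappa&-\kappa\frac{N_c}{2}&-C_0\\[2pt]
-\kappa\frac{N_c}{2}&(1+\kappa)\frac{N_c}{2}&-\frac{N_c}{2}\\[2pt]
-C_0&-\frac{N_c}{2}&C_F\end{pmatrix},\quad
\pp=\begin{pmatrix}
-z\qq&\kk-z\qq&-z\kk'\\[2pt]
\kk'-z\qq&(1-z)\qq&(1-z)\kk'\\[2pt]
-z\kk&(1-z)\kk&0\end{pmatrix}.
\end{equation*}
Each row and each column of $c$ adds up to zero.

With $\gamma^{i\dagger}=-\gamma^i$, $\{\gamma^i,\gamma^j\}=-2\delta^{ij}$ and
$d=2+2\e$, the numerator of $\Psi^{i\dagger}(\el')\Psi^i(\el)$ for
$\el'=\el+\pp$ is
\begin{equation*}
4\,\el\cdot\el'+(4z-dz^2)(\gam\cdot\el')(\gam\cdot\el)+d\,m^2z^4
+mz^2(2-dz)\,\gam\cdot\pp~.
\end{equation*}
The commutator part of the second term integrates to zero, as $\pp$ is the
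only external vector. In the rest we write $2\,\el\cdot\el'$ as the sum of the
two denominators minus $p^2+2z^2m^2$. This gives
\begin{equation*}
\int\dif[\el]\,\Psi^{i\dagger}(\el+\pp)\Psi^i(\el)
=\int\dif[\el]\,\Psi^{i\dagger}(\el)\Psi^i(\el)-w(z,\pp)~,
\end{equation*}
with $w$ as in \eq{w}. The first term drops out of the sum over $j$ and $l$.

At $z=0$ we have $\Psi^i=2\ell^i/\el^2$, and
${\cal I}(0,\el)=(1+\kappa)N_c\,\cR(\el)$. The integral of
$|{\cal I}(z,\el)-{\cal I}(0,\el)|$ over $\el$ is ${\cal O}(z^{2\e})$, so that
the cutoff can be removed in this difference. Adding the subtraction term of
\eq{def} to $\delta_{\rm real}$, we obtain
\begin{align}
&-a\int_0^1\frac{\dif z}{z}\Big\{\sum_{j,l}c_{jl}\,w(z,\pp_{jl})
+(1+\kappa)N_c\left[k^2J_0(k)+k'^2J_0(k')-q^2J_0(q)\right]\Big\}\nonumber\\
&+(1+\kappa)\frac{aN_c}{2}\int\dif[\el]\,\cR(\el)\log\frac{s_0}{\el^2}~.
\label{real}
\end{align}
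For the first two terms of $\cR$ we differentiate
\begin{equation*}
\int\frac{\dif[\el]\;p^2}{(\el^2)^{1-u}(\el-\pp)^2}
=\frac{(p^2)^{\e+u}}{\mu^{2\e}}\,
\frac{\Gamma(1-\e-u)\,\Gamma(\e+u)\,\Gamma(\e)}
{\Gamma(1-\e)\,\Gamma(1-u)\,\Gamma(2\e+u)}
\end{equation*}
at $u=0$. The result is
\begin{equation}
\int\dif[\el]\,\cR(\el)\log\frac{s_0}{\el^2}
=\sum_{p=k,k'}p^2J_0(p)\Big[\log\frac{s_0}{p^2}-\xi_\e\Big]-Y~.
\label{logint}
\end{equation}

To expand $Y$, cut out two discs of small radius $\varrho$ around $\el=\kk$ and
$\el=-\kk'$. They contribute
$2[1/\e+\log(\varrho^2/\mu^2)]\log(s_0/kk')$. Outside them we set $\e=0$ and
use the complex variable $u=(\el-\kk)/(\el+\kk')$. The measure becomes
$\dif\tau\,\dif(\arg u)/2\pi$, with $\tau=\log|u|^2$ and
$|\tau|<\log(q^2/\varrho^2)$. Since $\el=(\kk+u\kk')/(1-u)$, the angular
average of $\log\el^2$ is
\begin{equation*}
{\rm Max}(\log k^2,\,\tau+\log k'^2)-{\rm Max}(0,\tau)~.
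\end{equation*}
The outer region thus gives
$2\log(q^2/\varrho^2)\log(s_0/kk')-\frac12\log^2(k^2/k'^2)$, and the sum is
\eq{Y}.

\section{Virtual contribution}
\label{app:virtual}

The one-loop quark--Reggeon vertex~\cite{FFQ} is quoted in
eqs.~(3.7)--(3.14) of~\cite{FFKP}. With all its terms normalized to the loop
factor $g^2/(4\pi)^{2+\e}$, it can be written as
\begin{equation}
V(\pp)=\frac{\omega(p)}{2}\,g_\e+a\,C_0f(\pp)
-\frac{aN_c}{2}\int_0^1\frac{\dif z}{z}\,[w-w_0]\big(z,(1-z)\pp\big)~,
\label{V}
\end{equation}
where
\begin{equation*}
g_\e=\psi(1-\e)-2\psi(\e)+\psi(1)+\frac{1}{1+2\e}
\Big[\frac{1}{4(3+2\e)}-\frac1\e-\frac74-\frac{n_f}{N_c}\,\frac{1+\e}{3+2\e}\Big]~.
\end{equation*}
The first term of \eq{V} is $a_f^{(+)}+a_g^{(+)}$ of~\cite{FFKP}. The third one
is $\delta_g^{(+)}$ plus the flip term proportional to $N_c$, with Feynman
parameters $x_1=z$ and $x_2=(1-z)x$. The second one is $a_Q^{(+)}$ plus the
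flip term proportional to $1/N_c$. To see this, use
$J(z,zp)=z^{2\e-2}J(1,p)$ to perform the $z$ integration in \eq{fW}:
\begin{equation}
f(\pp)=-\frac{(p^2+2m^2)J(1,p)-2m^2J(1,0)}{\e\,(1+2\e)}-\frac{p^2}{2}J(1,p)
-\frac{1-2\e}{1+2\e}\,mJ(1,p)\,\sigma(\pp)~.
\end{equation}
The substitution $2x-1=\tanh u/\tanh(\theta_q/2)$ in \eq{J} gives
\begin{equation*}
J(1,q)=\frac{(m^2/\mu^2)^\e}{m^2\sinh\theta_q}
\Big[\theta_q+4\e\int_0^{\theta_q/2}u\tanh u\,\dif u+{\cal O}(\e^2)\Big]~,
\end{equation*}
from which \eq{f} follows. The flip part of $aC_Ff$ is
$-F_2\,\sigma(\qq)/2m$, with $F_2(0)=\as C_F/2\pi$. This is Schwinger's value,
and it confirms the sign and normalization of that term.

We can now add $V(\kk)+V(\kk')$ to \eq{real}. The terms $C_0f$ cancel the
entries $(1,3)$ and $(3,1)$, and the massive overlaps in \eq{V} cancel the
entries $(2,3)$ and $(3,2)$. The entry $(1,1)$ gives $aC_\kappa f(\qq)$. The
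entries $(1,2)$, $(2,1)$ and $(2,2)$, each combined with its own $z\to0$ limit
from the $J_0$ terms, give the three functions $W$. For each of $p=k,k'$ we
are left with the massless integral
\begin{equation*}
\frac{aN_c}{2}\int_0^1\frac{\dif z}{z}
\Big[w_0\big(z,(1-z)\pp\big)-2p^2J_0(p)\Big]
=\omega(p)\Big[\psi(1+2\e)-\psi(1)+\frac{3}{4(1+2\e)}\Big]~.
\end{equation*}
Finally, the recurrence relation of $\psi$ gives
\begin{equation*}
g_\e+2\psi(1+2\e)-2\psi(1)+\frac{3}{2(1+2\e)}=b_\e-2\xi_\e~.
\end{equation*}
Together with \eq{logint} and the trajectory terms of \eq{def}, this yields
\eq{exact}.

\end{document}
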